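\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Slow Bootstrap Percolation in the Hypercube and Circuit Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{prob}[equation]{Problem}
\newtheorem{ques}[equation]{Question}

\theoremstyle{definition}
\newtheorem{obs}[equation]{Observation}

\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\newcommand{\F}{\mathbb{F}_2}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $M(d,r)$ be the largest number of rounds that the $r$-neighbour bootstrap process can take to infect the whole of the hypercube $Q_d$. For fixed $r\geq3$, Hartarsky determined $M(d,r)$ up to a polylogarithmic factor and left its order of magnitude open. We settle this problem and find the leading constant, showing that $M(d,r)=(r-1+o(1))2^d/d$.

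We also consider circuit codes, which generalise the snake-in-the-box. A cycle in $Q_d$ has \emph{spread} $k$ if any two of its vertices at distance less than $k$ in $Q_d$ are equally close along the cycle. We prove that, for every fixed $k$, the longest cycle of spread $k$ has length $\Theta\left(2^d/d^{\lfloor(k-1)/2\rfloor}\right)$.
\end{abstract}

\section{Introduction}

Given a graph $G$, an integer $r$ and a set $A_0\subseteq V(G)$ of `infected' vertices, the \emph{$r$-neighbour bootstrap process} is defined by
\[A_{t+1}:=A_t\cup\{v\in V(G): v\text{ has at least $r$ neighbours in }A_t\}.\]
It was introduced by Chalupa, Leath and Reich~\cite{CLR}. The set $A_0$ \emph{percolates} if $A_T=V(G)$ for some $T$, and the least such $T$ is its \emph{percolation time}. Our host graph will be the \emph{hypercube} $Q_d$, whose vertex set is $\F^d$ and whose edges join vectors differing in one coordinate. For random percolating sets in $Q_d$ see~\cite{BB,BBM}, and for small ones see~\cite{MN,Noel}.

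Bollob\'as raised the extremal question of how slow percolation can be. Write $M(d,r)$ for the maximum percolation time in $Q_d$. Przykucki~\cite{Prz} proved that $M(d,2)=\lfloor d^2/3\rfloor$, and the two-neighbour process on the square grid was treated by Benevides and Przykucki~\cite{BP}. Hartarsky discovered that larger thresholds behave very differently.

\begin{thm}[Hartarsky~\cite{Har}]
\label{hartarsky}
For every fixed $r\geq3$,
\[\frac{2^d}{d(\log d)^{O(1)}}\leq M(d,r)=O\left(\frac{2^d}{d}\right).\]
\end{thm}

This leaves open the problem of finding the order of magnitude of $M(d,r)$. We solve it by determining $M(d,r)$ asymptotically.

\begin{thm}
\label{main}
For every fixed $r\geq3$, $M(d,r)=(r-1+o(1))\,2^d/d$.
\end{thm}

The polylogarithmic gap in Theorem~\ref{hartarsky} is inherited from an old problem in coding theory. Say that a subgraph $F$ of $Q_d$ has \emph{spread $k$} if any two vertices of $F$ at distance $j<k$ in $Q_d$ are at distance $j$ in $F$. A cycle of spread $k$ is called a \emph{circuit code}, and we let $K(d,k)$ denote the maximum length of one in $Q_d$. The case $k=2$ is the snake-in-the-box problem of Kautz~\cite{Kautz}, and the general problem was studied in the 1960s by Singleton~\cite{Sin} and Klee~\cite{Klee}, among others.

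Evdokimov~\cite{Ev69} proved that $K(d,2)=\Theta(2^d)$; see also~\cite{AK,Woj}. His later construction for larger spread~\cite{Ev76} comes within a polylogarithmic factor of the sphere-packing bound when $k=3$, and it is this construction that Hartarsky uses. To our knowledge, the order of magnitude of $K(d,k)$ was not known for any $k\geq3$. We determine it for every $k$.

\begin{thm}
\label{circuit}
For every fixed $k\geq2$, $K(d,k)=\Theta\left(2^d/d^{\lfloor (k-1)/2\rfloor}\right)$.
\end{thm}

Our approach is modelled on the construction of sparse saturated subgraphs of $Q_d$ by Morrison, Noel and Scott~\cite{MNS}, which builds on work of Johnson and Pinto~\cite{JP}. They split the coordinates into blocks, use Hamming codes to give almost every vertex a prescribed number of neighbours in a set of density $\Theta(1/d)$, and use a colouring with a bounded number of colours to destroy unwanted configurations. We use the same two devices. Cosets of a Hamming-type code will leave almost every vertex exactly one neighbour short of becoming infected, and a bounded colouring will keep apart the different passes of a long path through the code. From Hartarsky~\cite{Har} we take the idea of driving the infection along a path of spread three with infected vertices hanging from it, as well as the double count with which our upper bound begins.

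In Section~\ref{circuitSec} we recall some facts about codes, show how to thread a single cycle through a linear code and deduce Theorem~\ref{circuit}. Section~\ref{timeSec} contains the proof of Theorem~\ref{main}, and Section~\ref{concl} collects some questions.

\section{Circuit Codes}
\label{circuitSec}

\subsection{Preliminaries}

We write $|x|$ for the number of non-zero coordinates of $x\in\F^n$, called its \emph{weight}, and $e_i$ for a standard basis vector. Products of graphs are Cartesian. A \emph{code of distance $k$} is a subset of $\F^n$ in which any two distinct words are at distance at least $k$, and it is \emph{linear} if it is a subspace. We rely on two classical results. The first is provided by BCH codes, which generalise Hamming codes.

\begin{thm}[see~\cite{MS}]
\label{bch}
For fixed $k\geq2$, there is a linear code of distance $k$ in $\F^n$ with $\Omega\left(2^n/n^{\lfloor(k-1)/2\rfloor}\right)$ words.
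\end{thm}

\begin{thm}[Kabatyanskii and Panchenko~\cite{KP}]
\label{kp}
As $a\to\infty$, the largest code of distance $3$ in $\F^a$ has $(1+o(1))2^a/a$ words.
\end{thm}

We also need the following standard fact.

\begin{lem}
\label{short}
If every vector of $\F^n$ is within distance $\rho$ of a linear code $C$, then $C$ is spanned by words of weight at most $2\rho+1$.
\end{lem}

\begin{proof}
Suppose that $c\in C$ has weight greater than $2\rho+1$. Choose $x$ of weight $\rho+1$ whose support lies in that of $c$, and choose $c'\in C$ with $|x+c'|\leq\rho$. Then $|c'|\leq2\rho+1$ and $|c+c'|<|c|$, so we are done by induction on the weight.
\end{proof}

\subsection{Threading a Linear Code}

The next lemma says that a bounded number of extra coordinates is enough to run a circuit code through every word of a linear code. The word $c_0$ in its statement will only be needed in Section~\ref{timeSec}.

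\begin{lem}
\label{thread}
For all $k\geq2$ and $w\geq1$ there are an integer $\ell$ and a geodesic $y_0y_1\dots y_k$ in $Q_\ell$ with the following property. Let $C\subseteq\F^n$ be a linear code of distance $k$ spanned by words of weight at most $w$, and let $c_0\in C$. Then there are a permutation $\pi$ of $C$ and a $2$-regular subgraph $F$ of $Q_\ell\times Q_n$ of spread $k$ such that
\begin{enumerate}[(a)]
\item the vertices of $\{y_0\}\times C$ cut $F$ into arcs $P_c$, $c\in C$, where $P_c$ begins with the vertices $(y_0,c),(y_1,c),\dots,(y_k,c)$ and ends at $(y_0,\pi(c))$, and
\item the map $c\mapsto\pi(c+c_0)$ permutes $C$ in a single cycle.
\end{enumerate}
\end{lem}

Let us first see that Theorem~\ref{circuit} follows.

\begin{proof}[Proof of Theorem~\ref{circuit}]
A cycle of spread $k$ and length $N$ contains $\lfloor N/k\rfloor$ vertices which are pairwise at distance at least $k$ along the cycle, and hence in $Q_d$. The balls of radius $\lfloor(k-1)/2\rfloor$ around them are disjoint, which gives the upper bound.

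For the lower bound, let $\ell$ be given by Lemma~\ref{thread} with $w=2k-1$, and let $C$ be a largest linear code of distance $k$ in $\F^{d-\ell}$. Every vector is within distance $k-1$ of $C$, since otherwise it could be added to a basis of $C$. By Lemma~\ref{short}, we may apply Lemma~\ref{thread} with $c_0=0$. The resulting graph $F$ is a single cycle of length at least $|C|$, and Theorem~\ref{bch} completes the proof.
\end{proof}

The heart of Lemma~\ref{thread} is a colouring. The \emph{box} of a pair $\{x,x'\}\subseteq\F^n$ is the smallest subcube containing $x$ and $x'$.

\begin{lem}
\label{tree}
For all $k$ and $w$ there is an integer $\chi\geq1$ such that, for any $C$ and $c_0$ as in Lemma~\ref{thread}, there is a set $\mathcal{T}$ of pairs of words of $C$ with the following properties.
\begin{enumerate}[(a)]
\item If $c_0=0$, then $\mathcal{T}$ is a spanning tree on $C$. Otherwise, $\mathcal{T}$ is disjoint from the matching $\{\{x,x+c_0\}:x\in C\}$, and the two together form a spanning tree on $C$.
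\item The pairs of $\mathcal{T}$ can be coloured with $\chi$ colours so that any two distinct pairs of the same colour have boxes at distance at least $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $c_1,c_2,\dots$ of $C$ consisting of words of weight at most $w$, except that $c_1=c_0$ if $c_0\neq0$. Let $C_i$ be the span of $c_1,\dots,c_i$. There are nested sets of coordinates $I_1\subseteq I_2\subseteq\cdots$ with $|I_i|=i$ such that restriction to $I_i$ is a bijection from $C_i$ to $\F^{I_i}$. Indeed, exactly one non-zero word of $C_i$ vanishes on $I_{i-1}$, and we add a coordinate of its support.

Fix $i_0$, depending only on $k$ and $w$, such that
\[\sum_{i\geq i_0}2^{-i}\sum_{j=0}^{k+2w}\binom{i}{j}<1.\]
By a union bound, we can choose vectors $p_j\in\F^{I_j}$ one at a time so that, whenever $i_0\leq i<j$, the restriction of $p_j$ to $I_i$ is at distance greater than $k+2w$ from $p_i$. Let $X_i$ be the set of words of $C$ whose restriction to $I_i$ is $p_i$, and call $\{x,x+c_i\}$ a \emph{pair of type $i$} for each $x\in X_i$.

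Each coset of $C_i$ in $C$ contains exactly one word of $X_i$, and the corresponding pair joins the two cosets of $C_{i-1}$ inside it. By induction on $i$, the pairs of type at most $i$ form a spanning tree on every coset of $C_i$. Let $\mathcal{T}$ consist of the pairs of all types, omitting type $1$ if $c_0\neq0$. Then (a) holds.

Colour the pair of $\mathcal{T}$ arising from $x\in X_i$ by the number $\min\{i,i_0\}$ together with the binary string obtained by restricting $x$ to the support of $c_i$. This uses at most $\chi:=i_02^{w+1}$ colours. Suppose that distinct pairs, arising from $x\in X_i$ and $x'\in X_j$, have the same colour. If $i=j$, then $x$ and $x'$ agree on the support of $c_i$, so the distance between the boxes is $|x+x'|\geq k$. If $i\neq j$, then $i,j\geq i_0$, and so $|x+x'|>k+2w$. Since each box has diameter at most $w$, this proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thread}]
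Take $\mathcal{T}$ and its colouring from Lemma~\ref{tree}. Each colour class is a matching. Let $\pi_j$ exchange the two words of each pair of colour $j$, and set $\pi:=\pi_\chi\circ\dots\circ\pi_1$. The map $c\mapsto\pi(c+c_0)$ is a product of transpositions, one for each edge of a spanning tree on $C$. Each factor merges two cycles of the product of the preceding factors, so (b) holds. (This observation goes back to D\'enes~\cite{Denes}.)

Let $\Lambda$ be the product of the cycle on $\mathbb{Z}/(2\chi+2)k\mathbb{Z}$ with the path on $\{-k,\dots,k\}$. It embeds isometrically in $Q_\ell$ for $\ell:=(\chi+3)k$. A \emph{node} is a vertex of $\Lambda$ of the form $[i,h]:=(ki,kh)$. We build $F$ from two kinds of \emph{segment}. A \emph{move} is a straight path of length $k$ between neighbouring nodes, during which the $Q_n$ component is a fixed word of $C$. A \emph{jump} stays at one node while the $Q_n$ component follows a geodesic between the words of a pair in $\mathcal{T}$.

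The arc $P_c$ starts at $([0,0],c)$. For $j=1,\dots,\chi$ in turn, it first moves from $[2j-2,0]$ to $[2j-1,0]$. If its current word $x$ is in no pair of colour $j$, then it moves on to $[2j,0]$. If $x$ is in a pair $\{x,x'\}$ of colour $j$, then it makes a \emph{detour}: it moves to $[2j-1,h]$, jumps from $x$ to $x'$, and moves to $[2j,h]$ and then to $[2j,0]$. Here $h=1$ for one word of the pair and $h=-1$ for the other. At the end, $P_c$ moves from $[2\chi,0]$ through $[2\chi+1,0]$ to $[0,0]$, arriving with the word $\pi(c)$. We let $y_i:=(i,0)\in\Lambda$. Every end of a segment is an end of exactly two segments, and the union of those two is a geodesic in $Q_\ell\times Q_n$.

It remains to show that two segments without a common end are at distance at least $k$; this implies both that $F$ is $2$-regular and that it has spread $k$. For two moves, either their words differ, or their projections to one of the two factors of $\Lambda$ are disjoint. In both cases the distance is at least $k$.

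Now suppose that one of the segments is a jump at a node $\nu$, made for a pair of colour $j$. If the projection of the other segment to $\Lambda$ avoids $\nu$, then the distance is at least $k$. Otherwise, the other segment is part of a detour for a pair of colour $j$. This must be a different pair, as the two segments have no common end. So the projections of the segments to $Q_n$ lie in the boxes of distinct pairs of colour $j$, and Lemma~\ref{tree}(b) applies.
\end{proof}

\section{Maximum Percolation Time}
\label{timeSec}

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $A_0$ have percolation time $T$, and let $\tau(u)$ be the time at which a vertex $u$ becomes infected. Call a neighbour of $u$ \emph{early} for $u$ if it is infected by time $\tau(u)-2$. Every vertex has at most $r-1$ early neighbours.

For $1\leq t\leq T$, choose a vertex $v_t$ with $\tau(v_t)=t$. Let $N_t$ be the set of neighbours $u$ of $v_t$ with $|\tau(u)-t|\leq1$, and let $n_t:=|N_t|$. The vertex $v_t$ is early for at least $d-r+1-n_t$ of its neighbours, and so
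\begin{equation}\label{count}
(d-r+1)T\leq(r-1)2^d+\sum_{t=1}^Tn_t.
\end{equation}
Each vertex is in at most three of the sets $N_t$. Thus $\sum_tn_t\leq3\cdot2^d$, and (\ref{count}) gives $T=O(2^d/d)$.

To sharpen this, note that any two vertices of $N_t$ have a common neighbour $v\neq v_t$, and that different pairs give different vertices $v$. If $\tau(v)\leq t-3$, then $v$ is early for both vertices of the pair, so this happens for at most $(r-1)n_t$ pairs. On the other hand, fix $v$ and consider the times $t\leq\tau(v)+2$ for which $v$ has a neighbour in $N_t$. At most five of these satisfy $t\geq\tau(v)-2$. For the others, the neighbour in $N_t$ is early for $v$, so there are at most $3(r-1)$ of them. Hence
\[\sum_{t=1}^T\binom{n_t}{2}\leq(r-1)\sum_{t=1}^Tn_t+(3r+2)2^d=O\left(2^d\right).\]
By the Cauchy--Schwarz inequality, $\sum_tn_t=O\left(\sqrt{T2^d}\right)=O\left(2^d/\sqrt{d}\right)$. Substituting this into (\ref{count}) yields $T\leq(r-1+o(1))2^d/d$.
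\end{proof}

\subsection{Definitions and Proof Outline}

For the lower bound, we build a set $S$ which consists of a long induced cycle together with some initially infected vertices, called \emph{seeds}. A typical vertex of the cycle will be adjacent to $r-1$ seeds, so that the infection creeps around the cycle at one vertex per round. Nothing outside $S$ will be infected until the cycle is complete. To match the upper bound, almost every vertex of $Q_d$ must have exactly $r-1$ neighbours on the cycle. The seeds must therefore be few, and so each will typically be shared by many vertices of the cycle.

Fix $r\geq3$ and $0<\varepsilon<2^{-r-1}$, and let $d$ be large. We need three ingredients: a partition of $Q_d$ into layers, a graph $G$ of bounded size, and a linear map which lifts $G$ to each layer.

\medskip\noindent\emph{The layers.}
Take $\ell$ and $y_0,\dots,y_3$ from Lemma~\ref{thread} with $k=3$ and $w=7$. Choose $s\geq2$ with $(1-2^{-s})^3\geq1-\varepsilon$, and set $L:=\ell+3(r-1)+3s$ and $n:=d-L$. We write a vertex of $Q_d$ as $(\lambda,x)$, where $x\in\F^n$ and
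\[\lambda=(y,f,z)\in\F^\ell\times\F^{3(r-1)}\times\left(\F^s\right)^3\]
is its \emph{layer}. An edge is \emph{horizontal} if it lies within a layer and \emph{vertical} otherwise. The \emph{height} of a layer, and of its vertices, is $|z|$. A layer is \emph{main} if all three blocks of $z$ are non-zero. Main layers have height at least three, and their number $J$ is at least $(1-\varepsilon)2^L$. Define
\[z^0:=(0,0,0),\quad z^1:=(e_1,0,0),\quad z^2:=(e_1,e_1,0),\quad z^3:=(e_1,e_1,e_1),\quad z^*:=(e_1,e_1,e_2).\]

We order the main layers as a path $\lambda_1,\dots,\lambda_J$ in $Q_L$ from $(y_0,0,z^3)$ to $(y_3,0,z^3)$. To see that this is possible, recall that any two vertices of a hypercube at odd distance are the ends of a Hamilton path~\cite{Havel}. In particular, $Q_s-0$ has a Hamilton path starting at $e_1$, and so $(Q_s-0)^3$ has one starting at $z^3$. Begin with a path between the required ends through all layers with $z=z^3$. Then absorb the successive values of $z$, each time replacing an edge of the newest subcube by a path through the whole of the next. Finally, let $\lambda^*:=(y_0,0,z^*)$; this is a main layer other than $\lambda_1$ and $\lambda_J$.

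\medskip\noindent\emph{The graph $G$.}
By Theorem~\ref{kp}, there is an $a_0\geq4$ such that for every $a\geq a_0$ there is a code $B\subseteq\F^a$ of distance $3$ with $0\in B$, $|B|\geq5$ and
\begin{equation}\label{Bsize}
(a-3)(|B|-3)\geq(1-\varepsilon)2^a.
\end{equation}
Choose $m$ with $a_0\leq d/2^m<2a_0$ and set $a:=\lfloor d/2^m\rfloor+2$. Then $a$ is bounded, $m\to\infty$ with $d$, and
\begin{equation}\label{dval}
(a-2)2^m\leq d<(a-1)2^m.
\end{equation}
Fix $B$ for this value of $a$, and fix $b^*\in B\setminus\{0\}$.

For $1\leq j\leq J$, let $G_j$ consist of a path on $q:=(r-1)(|B|-3)$ vertices, called its \emph{spine}, and $2(r-1)$ \emph{hubs}. Half of the hubs are joined to all odd-numbered vertices of the spine and the other half to all even-numbered ones. Give each vertex $u$ of $G_j$ a \emph{label} $\beta(u)\in B\setminus\{b^*\}$, using each such label exactly $r-1$ times and giving label $0$ to both ends of the spine.

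To form $G$, identify the last vertex of the spine of $G_j$ with the first vertex of the spine of $G_{j+1}$ for every $j$, with indices taken modulo $J$. Let $u_0$ be the vertex shared by $G_J$ and $G_1$. Then, for every $b\in\F^a$, attach to $u_0$ exactly $r-1$ new leaves with label $b$, called \emph{helpers}. The graph $G$ has bounded size and is triangle-free. Each $G_j$ is an induced subgraph of $G$, and every vertex outside $G_j$ has at most one neighbour in $G_j$.

\medskip\noindent\emph{The syndrome map.}
Let $\xi(u_0):=0$, and assign linearly independent vectors $\xi(u)\in\F^m$ to the other vertices of $G$. Let $W$ be their span. As $|W|$ is bounded, we may assume that $|W|<\varepsilon2^m$. From now on we identify $u\in V(G)$ with $(\beta(u),\xi(u))\in\F^a\times\F^m$, so that $u_0=0$.

Let $H$ be a set of $n$ non-zero vectors of $\F^a\times\F^m$, called \emph{columns}, made up of
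\begin{itemize}
\item the vector $u+u'$ for every edge $uu'$ of $G$, and
\item vectors $(e_i,g)$ with $1\leq i\leq a$ and $g\notin W$, including all those with $i\leq a-3$.
\end{itemize}
Such a set exists for large $d$ by (\ref{dval}). Index the coordinates of $\F^n$ by $H$, and define the \emph{syndrome} of $x$, and of $(\lambda,x)$, to be $\sigma(x):=\sum_{h\in H}x_hh$. Thus $\sigma$ maps the neighbours of $x$ bijectively to $\sigma(x)+H$. The kernel $C$ of $\sigma$ is a linear code of distance $3$.

Every vector of $\F^a\times\F^m$ is the sum of a helper and two columns of the form $(e_1,g)$. Since helpers are columns, $\sigma$ is surjective and every $x$ is within distance three of $C$. So $|C|=2^{n-a-m}$ and, by Lemma~\ref{short}, $C$ is spanned by words of weight at most $7$.

Giving each edge of $G$ its own coordinate is the usual way of placing a cover of a graph in a hypercube (see, e.g.,~\cite{AGS}). The properties that we need are as follows.

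\begin{lem}
\label{lift}
Let $x\in\F^n$.
\begin{enumerate}[(a)]
\item If $\sigma(x)\in V(G)$, then $\sigma$ maps the neighbours of $x$ with syndrome in $V(G)$ bijectively to the neighbours of $\sigma(x)$ in $G$.
\item Suppose that $\sigma(x)\notin V(G)$. Let $U\subseteq V(G)$ use only labels from $B$, each at most $r-1$ times. Then $x$ has at most $r-1$ neighbours with syndrome in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sigma(x)=(b,g)$, and suppose that $\sigma(x)+h=u\in V(G)$ with $h\in H$.

If $g\notin W$, then $h$ is a column of the second kind, so $\beta(u)$ is adjacent to $b$. At most one word of $B$ is adjacent to $b$, which gives (b) in this case.

If $g\in W$, then $h=v+v'$ for an edge $vv'$ of $G$. There is a unique set $Y\subseteq V(G)$ of odd size with $g=\sum_{p\in Y}\xi(p)$, and so $Y=\{u\}\triangle\{v,v'\}$. If $Y=\{u'\}$, then $\{v,v'\}=\{u,u'\}$ and $\sigma(x)=u'$; this proves (a). Otherwise $Y=\{u,v,v'\}$ has size three, and $u$ is determined by the edge $vv'$ inside $Y$. As $G$ is triangle-free, there are at most $2\leq r-1$ choices for $u$.
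\end{proof}

\subsection{The Construction}

The set $S$ is built in three steps.

\begin{step}
\label{mainStep}
For $1\leq j\leq J$, add to $S$ every vertex $(\lambda_j,x)$ with $\sigma(x)\in V(G_j)$. Such a vertex is a seed if $\sigma(x)$ is a hub.

The other vertices added in this step are partitioned into $|C|$ paths, called \emph{tracks}. The track of $c\in C$ starts at $(\lambda_1,c)$, follows the lift of the spine of $G_1$, takes a vertical edge to $\lambda_2$, follows the lift of the spine of $G_2$, and so on. It has $Jq$ vertices and ends at $(\lambda_J,c+c_0)$, where $c_0\in C$ is the vector supported on the columns of the spine edges.
\end{step}

\begin{step}
\label{wireStep}
Apply Lemma~\ref{thread} to $C$ and $c_0$, and place the graph $F$ in the layers with $f=0$ and $z=0$. Delete from $F$ the vertices $(y_1,c)$ and $(y_2,c)$ for all $c\in C$. Extend each of the resulting paths by three edges at both ends, by letting $z$ run through $z^0,z^1,z^2,z^3$. For each $c\in C$ this gives a path from $(\lambda_J,c)$ to $(\lambda_1,\pi(c))$, which we call a \emph{wire}. Add all wires to $S$.

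Number the vertices of each wire consecutively, and index the coordinates of $f$ by $\{1,\dots,r-1\}\times\mathbb{Z}/3\mathbb{Z}$. For each internal vertex of a wire, with number $i$ say, add to $S$ the $r-1$ seeds obtained from it by changing one of the coordinates $(j,i\bmod3)$. There is one exception: for the wire vertex
\[v^-:=((y_0,0,z^2),0)\]
we add only $r-2$ of these seeds. Let $R$ be the set of all wire vertices, including the ends, together with the seeds added in this step.
\end{step}

\begin{step}
\label{triggerStep}
Let $v^*:=(\lambda^*,0)$. Add to $S$, as seeds, the $r-1$ horizontal neighbours of $v^*$ whose syndromes are helpers with label $b^*$. The vertex $v^*$ itself is not in $S$.
\end{step}

The first two observations below can be read off from the three steps.

\begin{obs}
\label{where}
Every vertex of $S\setminus R$ lies in a main layer and has its syndrome in $V(G)\setminus\{0\}$. Every vertex of $R$ of positive height has syndrome $0$.
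\end{obs}

\begin{obs}
\label{twoLayers}
Let $u\in V(G)\setminus\{0\}$. The vertices of $S\setminus R$ with syndrome $u$ lie in at most one layer, unless $u$ is shared by $G_j$ and $G_{j+1}$, in which case they lie in the adjacent layers $\lambda_j$ and $\lambda_{j+1}$.
\end{obs}

\begin{obs}
\label{Rclosed}
The neighbours in $R$ of a wire vertex are its neighbours on the wire and its own seeds from Step~\ref{wireStep}. Every vertex outside $R$ has at most two neighbours in $R$.
\end{obs}

\begin{proof}
The union of the wires has spread $3$. Indeed, deleting two consecutive vertices from $F$ preserves this property, and the extensions use new coordinates and are attached at vertices which are pairwise at distance at least three. The first assertion follows.

Now let $v\notin R$. If $v$ has $f=0$, then its neighbours in $R$ are on wires. Any two of them are at distance two along a wire, so there are at most two. If $|f|=1$, let $v'$ be obtained from $v$ by setting $f=0$. Apart from $v'$, any neighbour of $v$ in $R$ is a seed belonging to a wire vertex adjacent to $v'$. Two such wire vertices have numbers differing by two, so their seeds use different coordinates, and $v$ is adjacent to at most one such seed. Finally, if $|f|\geq2$, then a neighbour of $v$ in $R$ must be obtained by deleting a one from $f$. There are at most two such neighbours if $|f|=2$, and none otherwise.
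\end{proof}

The lower bound now rests on three claims, which we prove after showing how they combine.

\begin{claim}
\label{cycleClaim}
The vertices of $S$ which are not seeds induce a single cycle. Each vertex of this cycle is adjacent to exactly $r-1$ seeds, except that $v^-$ is adjacent to exactly $r-2$.
\end{claim}

\begin{claim}
\label{closedClaim}
The neighbours of $v^*$ in $S$ are $v^-$ and the $r-1$ seeds from Step~\ref{triggerStep}. Every other vertex outside $S$ has at most $r-1$ neighbours in $S$.
\end{claim}

\begin{claim}
\label{percClaim}
The set $S\cup\{v^*\}$ percolates.
\end{claim}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Write the cycle of Claim~\ref{cycleClaim} as $v_0v_1\dots v_{N-1}$, where $v_{N-1}=v^-$. Let $A_0$ consist of $v_0$ and all of the seeds. By Claims~\ref{cycleClaim} and~\ref{closedClaim} and induction,
\[A_t=A_0\cup\{v_1,\dots,v_t\}\quad\text{for }0\leq t\leq N-1.\]
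Here the infection cannot run in the opposite direction, because $v^-$ needs both of its neighbours on the cycle. So $A_{N-1}=S$ and $v^*$ is infected at time $N$. By Claim~\ref{percClaim}, the set $A_0$ percolates. The cycle contains every track, so (\ref{Bsize}) and (\ref{dval}) give
\[M(d,r)\geq N\geq|C|Jq\geq2^{n-a-m}\cdot(1-\varepsilon)2^L\cdot\frac{(r-1)(1-\varepsilon)2^a}{a-3}\geq(1-\varepsilon)^2(r-1)\frac{2^d}{d}.\]
Since $\varepsilon$ can be arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cycleClaim}]
Starting at $(\lambda_1,c)$ and following a track and then a wire, we arrive at $(\lambda_1,\pi(c+c_0))$. By Lemma~\ref{thread}(b), the tracks and wires form a single cycle. We must check the neighbours in $S$ of each of its vertices.

Let $v=(\lambda_j,x)$ be on a track. By Lemma~\ref{lift}(a), its horizontal neighbours in $S$ correspond to the neighbours of $\sigma(x)$ in $G_j$. (The seeds from Step~\ref{triggerStep} play no part, since helpers are adjacent only to $u_0$, and $\lambda^*\notin\{\lambda_1,\lambda_J\}$.) They are therefore $r-1$ seeds and the horizontal neighbours of $v$ on its track. A vertical neighbour has the same syndrome as $v$. If $\sigma(x)\neq0$, then Observations~\ref{where} and~\ref{twoLayers} show that any vertical neighbour in $S$ is next to $v$ on its track. If $\sigma(x)=0$, then $v$ is an end of a wire, and Observations~\ref{where} and~\ref{Rclosed} show that its only vertical neighbour in $S$ is next to it on that wire.

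Now let $v$ be an internal vertex of a wire, so that its layer is not main. By Observation~\ref{where}, a neighbour of $v$ in $S\setminus R$ would be vertical, would have non-zero syndrome and would have height at least three. Then $v$ would have positive height and non-zero syndrome, which is impossible. So all neighbours of $v$ in $S$ lie in $R$, and Observation~\ref{Rclosed} applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{closedClaim}]
Let $v=(\lambda,x)\notin S$. If $v$ has height at most one, then all of its neighbours in $S$ lie in $R$, and there are at most $2\leq r-1$ of them by Observation~\ref{Rclosed}.

So assume that $v$ has height at least two. By Observation~\ref{where}, all of its neighbours in $S$ have syndromes in $V(G)$. Let $U$ be the set of syndromes of the vertices of $S$ in the layer $\lambda$. If $\lambda=\lambda_j$, then $U=V(G_j)$, together with the $r-1$ helpers of label $b^*$ when $\lambda=\lambda^*$. If $\lambda$ is not main, then $U\subseteq\{0\}$. There are three possibilities for $\sigma(x)$.

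\begin{case}
$\sigma(x)\notin V(G)$.
\end{case}

Then $v$ has no vertical neighbours in $S$, and it has at most $r-1$ horizontal ones by Lemma~\ref{lift}(b).

\begin{case}
$\sigma(x)=u\in V(G)\setminus\{0\}$.
\end{case}

Since $Q_L$ has no triangles, Observations~\ref{where} and~\ref{twoLayers} show that $v$ has at most one vertical neighbour in $S$. If $\lambda=\lambda_j$, then $u\notin V(G_j)$ because $v\notin S$. So $u$ has at most one neighbour in $G_j$, and it is not adjacent to any helper. Whether or not $\lambda$ is main, it follows that $u$ has at most one neighbour in $U$. By Lemma~\ref{lift}(a), $v$ has at most two neighbours in $S$ altogether.

\begin{case}
$\sigma(x)=0$.
\end{case}

Here $\lambda\notin\{\lambda_1,\lambda_J\}$, since $v\notin S$. By Observation~\ref{where} and Lemma~\ref{lift}(a), a neighbour of $v$ in $S\setminus R$ is horizontal and its syndrome is adjacent to $u_0$ in $G$. It must therefore be a seed from Step~\ref{triggerStep}. Each of these seeds has only one horizontal neighbour with syndrome $0$, namely $v^*$. So if $v\neq v^*$, then all neighbours of $v$ in $S$ lie in $R$, and there are at most two.

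Finally, every vertex of $R$ has $z\in\{z^0,z^1,z^2,z^3\}$, and among these only $z^2$ is within distance one of $z^*$. So the only neighbour of $v^*$ in $R$ is $v^-$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{percClaim}]
Let
\[D:=\{b+e_i:b\in B\setminus\{b^*\},\ 1\leq i\leq a-3\}.\]
As $B$ has distance $3$, (\ref{Bsize}) implies that $|D|\geq(1-\varepsilon)2^a$. Define
\[\Omega:=\sigma^{-1}\left(\F^a\times(\F^m\setminus W)\right)\quad\text{and}\quad\Sigma:=\sigma^{-1}\left(D\times(\F^m\setminus W)\right).\]
Suppose that $x\in\Sigma$, say $\sigma(x)=(b+e_i,g)$, and that $\lambda_j$ is any main layer. Then $(\lambda_j,x)\notin S$. For each of the $r-1$ vertices $u$ of $G_j$ with label $b$, the vector $(e_i,g+\xi(u))$ is a column. So $(\lambda_j,x)$ has $r-1$ neighbours in $S$, and it becomes infected as soon as it has one infected neighbour outside $S$.

We show that $\Sigma$ induces a connected subgraph of $Q_n$, using the following statement.
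\begin{quote}
Let $X'\subseteq X\subseteq\F^n$, where $X$ is connected. Suppose that any three vertices of $X$ can be moved into $X'$ by changing one common coordinate. Then $X'$ is connected.
\end{quote}
To prove it, note first that each $x\in X$ has a neighbour in $X'$. Any two such neighbours $x',x''$ lie in the same component of $X'$, since the path $x'xx''$ can be translated into $X'$. Call this component $\kappa(x)$; it contains $x$ if $x\in X'$. Every edge of $X$ can also be translated into $X'$, so $\kappa$ is constant on $X$, as required.

Apply this first to $\Omega\subseteq\F^n$. The three vertices and the condition $g\notin W$ rule out at most $4|W|<2^m$ values of $g$, so some column $(e_1,g)$ works. Then apply it to $\Sigma\subseteq\Omega$. The three vertices rule out at most $3\varepsilon2^a<2^a$ labels, so some helper works. Thus $\Sigma$ is connected.

Since $e_1\in D$, the vertex $v^*$ has a neighbour in $\{\lambda^*\}\times\Sigma$. As the main layers form a connected set, it follows that $\{\lambda_1,\dots,\lambda_J\}\times\Sigma$ is eventually infected. This set has at least $(1-\varepsilon)^32^d$ vertices, so fewer than $2^{d-r+1}$ vertices remain uninfected at the end of the process. These vertices induce a subgraph of minimum degree at least $d-r+1$. A non-empty subgraph of a hypercube with minimum degree $\delta$ has at least $2^\delta$ vertices, as one sees by splitting along a coordinate and using induction. Hence no vertex remains uninfected. This proves the claim, and with it Theorem~\ref{main}.
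\end{proof}

\section{Open Problems}
\label{concl}

\subsection{Percolation Time}

Our upper bound has a relative error of $O(d^{-1/2})$, while we have made no attempt to control the error in the construction.

\begin{prob}
For fixed $r\geq3$, determine the order of magnitude of $M(d,r)-(r-1)2^d/d$.
\end{prob}

The proof of Claim~\ref{percClaim} requires $\varepsilon$ to be exponentially small in $r$, so our argument does not cover thresholds which grow quickly with the dimension.

\begin{ques}
Is $M(d,r)=(1+o(1))(r-1)2^d/d$ whenever $3\leq r=o(d)$? How large is $M(d,\lceil d/2\rceil)$?
\end{ques}

\subsection{Circuit Codes}

In Theorem~\ref{main} we could match the upper bound asymptotically because vertices off the cycle were allowed at least two neighbours on it. Circuit codes leave less room, and the constants in Theorem~\ref{circuit} are far apart.

\begin{ques}
Does $dK(d,3)/2^d$ converge as $d\to\infty$? If so, what is the limit?
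\end{ques}

\end{document}
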